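# A short proof of Taubes's compactness theorem for Nahm pole solutions

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes proved a dichotomy for sequences of Nahm pole solutions to the SU(2) Kapustin–Witten equations on (0,∞)×Y with a Chern–Simons bound. A subsequence either converges modulo gauge, or converges after rescaling to a weak ℤ/2 harmonic 1-form on Y. This article gives a short proof of the full theorem. The main tool is a nonlinear Hardy inequality along the lines (0,∞)×{y} that needs no smallness hypothesis and no choice of frame. It leads to a single a priori estimate, from which both alternatives follow.

## 1. The equations and the convergence theorems

Let Y be a closed, oriented 3-manifold with Riemannian metric $\mathfrak g$. Give $X=(0,\infty)\times Y$ the product metric, and write $Y_t=\{t\}\times Y$ and $X_t=(0,t]\times Y$. Let P be a principal SU(2) bundle over X. The Kapustin–Witten equations [KW] for a connection A and an ad(P)-valued 1-form $\phi$ are

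$$F_A-\phi\wedge\phi=*_XD_A\phi,\qquad D_A*_X\phi=0.\tag{1.1}$$

Witten [W] proposed counting solutions with a prescribed pole at $t=0$ as an approach to the Jones polynomial. Any such count requires an understanding of sequences of solutions.

### a) The asymptotic conditions

The inner product on $\mathfrak{su}(2)$ is taken to be $-2\,\mathrm{tr}(\xi\eta)$, so that the Lie bracket is the cross product of $\mathbb R^3$. This is four times the inner product in [T], and the change affects only numerical factors.

Write $\phi=a_0\,dt+a$, where $a$ has no $dt$ component. Let $T=\langle a\otimes a\rangle$ be the symmetric tensor with components $\langle a_i,a_j\rangle$. Let $\nabla_t$ and $\nabla^\perp$ be the parts of $\nabla_A$ along $(0,\infty)$ and along Y.

**Definition 1.1**: *A smooth solution of (1.1) is a Nahm pole solution if:*

- *$|a_0|\to0$ uniformly on Y as $t\to0$ and as $t\to\infty$.*
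- *$t^2T\to\mathfrak g$ uniformly on Y as $t\to0$.*
- *$|F_A|^2+|\nabla^\perp a|^2$ is integrable on $X_1$.*
- *$|D_A\phi|^2+|F_A-\phi\wedge\phi|^2$ is integrable on $[1,\infty)\times Y$.*

This is the definition in [T]. It forces $a_0=0$ (see Section 2a), so solutions are written $(A,a)$. Set

$$K(t)=\|a\|_{L^2(Y_t)},\qquad \mathfrak{cs}(t)=\int_{Y_t}\big(\langle a\wedge F_A\rangle-\tfrac13\langle a\wedge a\wedge a\rangle\big).$$

By (2.8) below, $\mathfrak{cs}$ is non-decreasing and has a finite limit $\mathfrak{cs}_\infty$ as $t\to\infty$.

### b) Square-harmonic tensors

For a symmetric 2-tensor $\mathcal T$ on Y, put $(\mathrm{div}\,\mathcal T)_i=\nabla_k\mathcal T_{ki}$ and $(\mathrm{curl}\,\mathcal T)_{ij}=\varepsilon_{imn}\nabla_m\mathcal T_{nj}$ in an oriented orthonormal frame. Products of 2-tensors are matrix products.

**Definition 1.2**: *A symmetric tensor $\mathcal T\in L^\infty\cap L^2_1(Y)$ is weakly square-harmonic if, almost everywhere,*

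$$\mathrm{tr}(\mathcal T^2)=(\mathrm{tr}\,\mathcal T)^2,\qquad \mathrm{div}\,\mathcal T=\tfrac12\,d\,\mathrm{tr}\,\mathcal T,\qquad \mathcal T\,\mathrm{curl}\,\mathcal T=0.\tag{1.2}$$

These are the equations obeyed by $\nu\otimes\nu$ when $\nu$ is a ℤ/2 harmonic 1-form.

### c) The convergence theorems

Both theorems are due to Taubes [T].

**Theorem A**: *Let $(A_n,a_n)$ be a sequence of Nahm pole solutions whose values of $\mathfrak{cs}_\infty$ are bounded above.*

- *Suppose that $K_n(1)$ has a bounded subsequence. Then there are automorphisms $g_n$ of P and a Nahm pole solution $(A,a)$ such that, along a subsequence:*

  *a) $g_n^*A_n-A$ and $g_n^*a_n-a$ tend to zero in $C^\infty$ on compact subsets of X.*

  *b) $\int_{X_1}\big(|\nabla_A(g_n^*A_n-A)|^2+|g_n^*A_n-A|^2\big)\to0$.*

  *c) $\int_{X_1}\big(|\nabla_A(g_n^*a_n-a)|^2+|g_n^*a_n-a|^2\big)\to0$.*

  *d) $t^2T_n\to t^2T$ uniformly on $[0,1]\times Y$.*

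- *Suppose that $K_n(1)\to\infty$. Then a subsequence of $K_n(1)^{-2}T_n$ converges weakly in $L^2_1$ on compact subsets of X. The limit is independent of t and is a non-zero, weakly square-harmonic tensor on Y.*

**Theorem B**: *If Y has positive Ricci curvature, then the conclusion of the first bullet of Theorem A holds for every sequence of Nahm pole solutions with $\mathfrak{cs}_\infty$ bounded above.*

### d) Earlier work and the plan of this article

The starting point is a Weitzenböck formula of the kind used by Mazzeo and Witten [MW]. On a curved Y it contains a Ricci term of size $t^{-2}$, which is not integrable. Leung and Takahashi [LT] handled this term on the round 3-sphere by comparison with an explicit solution.

The only proof of Theorem A that I know is the one in [T]. It expands $a$ in two different frames and divides the t-axis according to the sign of a renormalized integral. It then runs a separate bootstrap on each kind of interval, with the help of a frequency function.

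None of those steps is needed here. Section 2 collects standard identities. Section 3 introduces a gauge invariant function $\omega$ that measures the distance from the Nahm pole, and proves a Hardy inequality for it. Section 4 removes the divergence from the Weitzenböck formula by subtracting an explicit multiple of $1/t$. Section 5 bounds the size $\Lambda$ of a solution by an inequality of the form $\Lambda^2\le c_0(K(1)^2+\max(\mathfrak{cs}_\infty,0)+\Lambda^{27/14})$. Section 6 derives uniform decay at $t=0$, and Section 7 proves the theorems.

### e) Conventions and outside results

The symbol $c_0$ denotes a constant that depends only on Y and may grow from line to line. Fix $r_0\in(0,\frac12]$ smaller than the injectivity radius of Y. A ball of radius r centered at $(t,y)$ is called *admissible* if $r\le r_0\min(t,1)$. The Laplacian on X is $\Delta=-d^*d$.

Besides linear elliptic estimates and Sobolev embeddings, four standard results are used.

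- *Mean value inequality* [GT, Theorem 9.20]. If $f\ge0$ and $\Delta f\ge-c_0f$ on an admissible ball, then the value of f at the center is at most $c_0$ times its average.
- *Coulomb gauge* [U], [DK, §2.3]. A connection on the unit 4-ball with small $\|F\|_{L^2}$ is gauge equivalent to $d+\alpha$ with $d^*\alpha=0$ and $\|\alpha\|_{L^2_1}\le c_0\|F\|_{L^2}$. This is uniform for metrics near the Euclidean one.
- *Compactness* [U], [DK, §§2.3, 4.4]. A sequence of connections on Y with uniform bounds on each covariant derivative $\nabla_A^kF_A$, $k\ge0$, has a subsequence that converges in $C^\infty$ modulo gauge.
- *Interpolation* [N]. On the unit ball, $\|\nabla q\|_{L^2}\le c_k\|q\|_{L^2}^{1-1/k}\|q\|_{L^2_k}^{1/k}$.

### f) Attribution

No result of [T] is assumed, but several of its ideas are used. The identities of Section 2 and the evolution of the traceless part of T are found there. So are the polar decomposition of $a$ and the algebra in Section 7b. Parts 1 and 2 of the proof of Proposition 6.1 adapt an argument that the appendix of [T] applies to a single solution. Riccati equations for the trace of $a$ relative to a frame appear in both [LT] and [T]. The vanishing of $a_0$ was observed by He [He].

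The new ingredients are the frame-free inequality of Proposition 3.2, the frame-free boundary estimate of Proposition 4.1, and the closing argument of Section 5.

## 2. Basic identities

### a) The second order equation

Apply $D_A^*$ to $D_A\phi=*_X(F_A-\phi\wedge\phi)$, then use the Bianchi identity and (1.1). This gives $(D_A^*D_A\phi)_\nu=[F_{\mu\nu}-[\phi_\mu,\phi_\nu],\phi_\mu]$. On comparing with the Weitzenböck formula, the terms with F cancel and leave

$$(\nabla_A^*\nabla_A\phi)_\nu+[\phi_\mu,[\phi_\nu,\phi_\mu]]+\mathrm{Ric}(\phi)_\nu=0.\tag{2.1}$$

The $dt$ component shows that $|a_0|^2$ is subharmonic. It tends to zero at both ends, so $a_0=0$.

Let $*$ be the Hodge star of Y and put $a^\#=*(a\wedge a)$. In oriented orthonormal frames, $a$ is a 3×3 matrix and $a^\#$ is its cofactor matrix. Hence

$$\langle a^\#\otimes a\rangle=(\det a)\,\mathfrak g,\qquad|\det a|\le|a^\#|^{3/2},\qquad2|a^\#|^2=(\mathrm{tr}\,T)^2-\mathrm{tr}(T^2).\tag{2.2}$$

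Pairing (2.1) with $a$ gives

$$\tfrac12\Delta|a|^2=|\nabla_Aa|^2+2|a^\#|^2+\langle\mathrm{Ric},T\rangle.\tag{2.3}$$

### b) Integrals over slices

Write $F_A=dt\wedge E+*B$, and let $d_A$ be the exterior covariant derivative along Y. Then (1.1) reads

$$\nabla_ta=B-a^\#,\qquad E=*d_Aa,\qquad d_A*a=0.\tag{2.4}$$

The Bochner formula on a slice is

$$\int_{Y_t}|E|^2=\int_{Y_t}\big(|\nabla^\perp a|^2+2\langle B,a^\#\rangle+\langle\mathrm{Ric},T\rangle\big).\tag{2.5}$$

The Bianchi identity $\nabla_tB=*d_AE$ and (2.4) give

$$\frac d{dt}\int_{Y_t}\langle a,B\rangle=\int_{Y_t}\big(|B|^2+|E|^2-\langle B,a^\#\rangle\big).\tag{2.6}$$

Define $\mathcal E(t)=\int_{Y_t}(|B|^2+\frac12|E|^2+\frac12|\nabla^\perp a|^2)$. It is integrable near 0 by Definition 1.1. Using (2.5) to eliminate $\langle B,a^\#\rangle$ from (2.6) gives

$$\frac d{dt}\int_{Y_t}\langle a,B\rangle=\mathcal E(t)+\frac12\int_{Y_t}\langle\mathrm{Ric},T\rangle.\tag{2.7}$$

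Finally, $\mathfrak{cs}=\int_{Y_t}(\langle a,B\rangle-\det a)$ and $\partial_t\det a=\langle a^\#,\nabla_ta\rangle$. So (2.6), followed by (2.5), gives

$$\mathfrak{cs}'=\int_{Y_t}\big(|\nabla_ta|^2+|E|^2\big)=\int_{Y_t}\big(|B|^2+|a^\#|^2+|\nabla^\perp a|^2+\langle\mathrm{Ric},T\rangle\big).\tag{2.8}$$

The first integrand equals both $|D_Aa|^2$ and $|F_A-a\wedge a|^2$.

### c) Local estimates

**Lemma 2.1**: *Let $(A,a)$ solve (2.4), and let U be an admissible ball with center p and radius r.*

- *$|a(p)|^2\le c_0r^{-4}\int_U|a|^2$.*
- *If $\chi\ge0$ is smooth and compactly supported in X, then $\int\chi(|\nabla_Aa|^2+|a^\#|^2)\le c_0\int(\chi+|\Delta\chi|)|a|^2$.*
- *If $|a|\le m/r$ on U, then $r^{k+1}|\nabla_A^ka|$ and $r^{k+2}|\nabla_A^kF_A|$ are bounded at p in terms of Y, k and m.*

***Proof of Lemma 2.1***: The first two bullets follow from (2.3), by the mean value inequality and by integration against $\chi$ respectively.

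For the third, (1.1) and the second bullet show that the integral of $|F_A|^2+|a|^4$ over the concentric ball of radius $\theta r$ is at most $c_0(\theta^2m^2+\theta^4m^4)$ for $\theta\le\frac12$. Take $\theta$ small, rescale this ball to unit size, and write $A=d+\alpha$ in Coulomb gauge.

The pair $\xi=(\alpha,a)$ is then small in $L^4$. It solves a system with quadratic right side whose left side consists of the elliptic operators $d^*\oplus d^\pm$ applied to $\alpha\mp a$. For a fixed cutoff $\chi$,

$$\|\chi\xi\|_{L^{12}}\le c_0\|\chi\xi\|_{L^3_1}\le c_0\|\xi\|_{L^4}\big(\|\chi\xi\|_{L^{12}}+1\big).$$

This bounds $\xi$ in $L^{12}$ on a smaller ball. It is then bounded in $L^6_1\subset C^0$, and in every $C^k$ by bootstrapping. ∎

## 3. The distance from the Nahm pole

For the rest of the article, all solutions are Nahm pole solutions. This section treats the first equation in (2.4) as an ordinary differential equation in t, forced by B.

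### a) Two evolution equations

Let $T^\circ$ be the traceless part of T. Define

$$u=\frac{3\det a}{|a|^2},$$

with $u=0$ where $a=0$. If $a$ is $\lambda$ times a rotation, with $\lambda\in\mathbb R$, then $u=\lambda$, $a^\#=\lambda a$ and $T=\lambda^2\mathfrak g$.

**Lemma 3.1**: *The function u is locally Lipschitz, and the following hold.*

- *$|a^\#-ua|+|T-u^2\mathfrak g|\le c_0|T^\circ|$.*
- *$|\partial_tT^\circ|\le2|a||B|$.*
- *On each line $(0,\infty)\times\{y\}$, the function $\rho=\partial_tu+u^2$ obeys $|\rho|\le c_0(|B|+|T^\circ|)$ almost everywhere.*

***Proof of Lemma 3.1***: Write $a=O\,T^{1/2}$ with O orthogonal, and let $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ be the eigenvalues of $T^{1/2}$. As functions of the matrix $a$, both $a^\#-ua$ and $T-u^2\mathfrak g$ are homogeneous of degree two and smooth away from 0. Their gradients are therefore at most $c_0|a|$. Both vanish at $\lambda_1O$, because one of $\pm O$ is a rotation. So their norms are at most

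$$c_0\lambda_1(\lambda_1-\lambda_3)\le c_0(\lambda_1^2-\lambda_3^2)\le c_0|T^\circ|.$$

For the second bullet, (2.2) and (2.4) give $\partial_tT=\langle B\otimes a\rangle+\langle a\otimes B\rangle-2(\det a)\mathfrak g$. The last term is pure trace.

For the third, u is a function of $a$ that is homogeneous of degree one and smooth away from 0. Its differential $du$ is thus bounded, so u is Lipschitz in $a$, and $du(a)=u$. Where $a\ne0$,

$$\partial_tu=du(B-a^\#)=-u^2+du(B)-du(a^\#-ua),$$

and the first bullet applies. Where $a=0$ and $\partial_tu$ exists, $|\partial_tu|\le c_0|\nabla_ta|=c_0|B|$. ∎

Now set

$$h=u-\frac1t,\qquad\omega=|T^\circ|+h^2+\frac{|h|}t,\qquad\Omega(t)=\int_{Y_t}\omega^2.$$

Since $u^2-t^{-2}=h^2+2h/t$ and $|u|\le c_0|a|$, the first bullet of Lemma 3.1 gives

$$|T-t^{-2}\mathfrak g|\le c_0\omega,\qquad|a|^2\le c_0(\omega+t^{-2}),\qquad\omega\le c_0(|a|^2+t^{-2}).\tag{3.1}$$

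It also gives

$$|a^\#-t^{-1}a|\le c_0|T^\circ|+|h||a|\le c_0\omega.\tag{3.2}$$

### b) A nonlinear Hardy inequality

Let $M=\sup_{X_2}t|a|$. By Definition 1.1, M is finite and at least $\sqrt3$.

**Proposition 3.2**: *For $t\in(0,2]$,*

$$\int_0^t\Omega\le c_0\,t\,\Omega(t)+c_0M^2\int_{X_t}|B|^2.$$

***Proof of Proposition 3.2***: For almost every $y\in Y$, the function $|B|^2$ is integrable on $(0,2]\times\{y\}$. Fix such a y and write s for the coordinate on this line. It suffices to prove the corresponding inequality on the line and then integrate over y. The proof has three parts.

*Part 1*: By the second bullet of Lemma 3.1,

$$\partial_s(s|T^\circ|^2)\ge|T^\circ|^2-4M|T^\circ||B|\ge\tfrac12|T^\circ|^2-8M^2|B|^2.$$

Integrate from $\epsilon$ to t. The boundary term at $\epsilon$ has the favorable sign, so

$$\int_0^t|T^\circ|^2\le2t|T^\circ(t)|^2+16M^2\int_0^t|B|^2.\tag{3.3}$$

In particular, $\rho$ is square integrable on $(0,2]$.

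*Part 2*: This part shows that $h=o(s^{1/2})$ as $s\to0$. Since $s^2T\to\mathfrak g$, Lemma 3.1 gives $s^2u^2\to1$. The formula $u(s)=u(1)+\int_s^1(u^2-\rho)$ then gives $su\to1$, that is, $sh\to0$.

The definition of $\rho$ can be rewritten as

$$\partial_sh+\frac{2h}s+h^2=\rho,\tag{3.4}$$

or as $\partial_s(sh)=s\rho-(1+sh)h$. For small s the factor $1+sh$ is positive, so $\partial_s|sh|\le s|\rho|$. Therefore $|sh|\le s^{3/2}\|\rho\|_{L^2(0,s)}$, as claimed.

*Part 3*: Multiplying (3.4) by $h^2+h/s$ gives the identity

$$\partial_s\Big(\frac{h^3}3+\frac{h^2}{2s}\Big)+\Big(h^2+\frac{3h}{2s}\Big)^2+\frac{h^2}{4s^2}=\Big(h^2+\frac hs\Big)\rho.$$

The two squares add up to a positive definite quadratic form in $(h^2,h/s)$. Integrate over $(0,t]$ and apply the Cauchy–Schwarz inequality on the right. By Part 2 there is no boundary term at 0, so

$$\int_0^t\Big(h^4+\frac{h^2}{s^2}\Big)\le c_0|h(t)|^3+c_0\int_0^t\rho^2.$$

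Now $|h|^3=t\cdot h^2\cdot|h|/t\le t\omega^2$ at time t. Together with (3.3) and the third bullet of Lemma 3.1, this proves the proposition. ∎

## 4. The renormalized integral of ⟨a, B⟩

Let R be the scalar curvature of Y, and define

$$W(t)=\int_{Y_t}\Big(\langle a,B\rangle+\frac R{2t}\Big).$$

**Proposition 4.1**: *For $t\in(0,2]$:*

- *$|W(t)|\le c_0\,t\,(1+\mathcal E(t)+\Omega(t))$.*
- *$\big|W(t)-\int_0^t\mathcal E\big|\le c_0\,t^{1/2}\big(\int_0^t\Omega\big)^{1/2}$.*

***Proof of Proposition 4.1***: Put $Z=T-t^{-2}\mathfrak g$, so that $\langle\mathrm{Ric},T\rangle=\langle\mathrm{Ric},Z\rangle+R/t^2$. Write $\langle a,B\rangle=t\langle B,t^{-1}a-a^\#\rangle+t\langle B,a^\#\rangle$ and evaluate the integral of the last term by (2.5). The terms with R cancel, leaving

$$W(t)=t\int_{Y_t}\Big(\langle B,t^{-1}a-a^\#\rangle+\tfrac12|E|^2-\tfrac12|\nabla^\perp a|^2-\tfrac12\langle\mathrm{Ric},Z\rangle\Big).$$

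The first bullet follows from (3.1) and (3.2).

By Proposition 3.2, $\mathcal E+\Omega$ is integrable near 0. Since $1/t$ is not, the first bullet shows that W tends to zero along some sequence $t_j\to0$. By (2.7),

$$W'=\mathcal E+\tfrac12\int_{Y_t}\langle\mathrm{Ric},Z\rangle.$$

Integrate from $t_j$ to t, let $j\to\infty$, and use $|Z|\le c_0\omega$. ∎

## 5. A priori bounds

Measure the size of a solution by the number $\Lambda\ge1$ with

$$\Lambda^2=1+\int_0^2\mathcal E+\sup_{[1,2]\times Y}|a|^2.$$

It is finite for each solution. The aim of this section is to bound it in terms of $K(1)$ and $\mathfrak{cs}_\infty$.

### a) A pointwise bound

**Lemma 5.1**: *$M\le c_0\Lambda$ and $\int_0^2\Omega\le c_0\Lambda^4$.*

***Proof of Lemma 5.1***: By (3.1), $\Omega(2)\le c_0\Lambda^4$. So Proposition 3.2 gives

$$\int_0^2\Omega\le c_0(\Lambda^4+M^2\Lambda^2).\tag{5.1}$$

Let $p\in Y_t$ with $t\le1$, and let U be the ball of radius $r_0t$ about p. The first bullet of Lemma 2.1, the Cauchy–Schwarz inequality and (3.1) give

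$$t^4|a(p)|^4\le c_0\int_U|a|^4\le c_0+c_0\int_0^2\Omega.$$

For $t\in[1,2]$ we have $t|a|\le2\Lambda$. Hence $M^4\le c_0(\Lambda^4+M^2\Lambda^2)$, and so $M\le c_0\Lambda$. Substitute this into (5.1). ∎

### b) The main estimate

Write $\mathfrak{cs}_\infty^+=\max(\mathfrak{cs}_\infty,0)$, and put

$$\Theta=\mathfrak{cs}_\infty^++\Lambda^{27/14},\qquad t_\Lambda=\tfrac12\Lambda^{-1/7}.$$

All that matters about the exponent $27/14$ is that it is less than 2.

**Proposition 5.2**: *Every Nahm pole solution obeys:*

- *$\int_{[t_\Lambda,\infty)\times Y}(|\nabla_ta|^2+|d_Aa|^2)\le c_0\Theta$.*
- *$|K(t)-K(1)|^2\le c_0|t-1|\,\Theta$ for $t\ge t_\Lambda$.*
- *$\Lambda^2\le c_0(K(1)^2+\Theta)$.*

*Consequently, $\Lambda^2\le c_0(1+K(1)^2+\mathfrak{cs}_\infty^+)$.*

***Proof of Proposition 5.2***: Apply the second bullet of Lemma 2.1 with a function of t that equals 1 on $[\frac12t_\Lambda,t_\Lambda]$ and is supported in $[\frac14t_\Lambda,2t_\Lambda]$. Since $|a|\le c_0\Lambda/t$ there, some $s\in[\frac12t_\Lambda,t_\Lambda]$ has $\int_{Y_s}|a^\#|^2\le c_0\Lambda^2s^{-4}$. By (2.2) and Hölder's inequality,

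$$\int_{Y_s}|\det a|\le c_0\Lambda^{3/2}s^{-3}.$$

Now $W(s)=\mathfrak{cs}(s)+\int_{Y_s}(\det a+R/2s)$. The second bullet of Proposition 4.1 and Lemma 5.1 therefore give

$$\int_0^s\mathcal E\le\mathfrak{cs}(s)+c_0\big(\Lambda^{3/2}s^{-3}+s^{-1}+\Lambda^2s^{1/2}\big)\le\mathfrak{cs}(s)+c_0\Lambda^{27/14}.$$

Add $\mathfrak{cs}_\infty-\mathfrak{cs}(s)$ to both sides:

$$\int_0^s\mathcal E+\int_s^\infty\mathfrak{cs}'\le c_0\Theta.\tag{5.2}$$

Both terms on the left are non-negative. With (2.8), this proves the first bullet. It also proves that

$$|K(t)-K(1)|^2\le\Big|\int_1^t\|\nabla_ta\|_{L^2(Y)}\Big|^2\le c_0|t-1|\,\Theta\qquad\text{for }t\ge s,$$

which includes the second bullet.

In particular, $K^2\le c_0(K(1)^2+\Theta)$ on $[s,3]$. Since $s\le\frac12$, Lemma 2.1 gives the same bound for $|a|^2$ on $[1,2]\times Y$. Also, (2.8) implies $\mathcal E\le c_0(\mathfrak{cs}'+K^2)$, so (5.2) gives the same bound for $\int_0^2\mathcal E$. This proves the third bullet.

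The last assertion follows because Young's inequality absorbs $c_0\Lambda^{27/14}$ into $\Lambda^2$. ∎

## 6. Uniform decay near t = 0

Fix $L\ge1$ and consider solutions with $\Lambda\le L$. In this section C denotes a constant that depends only on Y and L.

Where T is invertible, the map $\tau=aT^{-1/2}$ is an isometry from TY to ad(P). Define

$$\mathfrak b=\tau^{-1}\nabla_A\tau,\qquad\mathfrak c=T^{1/2}-t^{-1}\mathfrak g,\qquad q=(\mathfrak b,\mathfrak c).$$

The tensor q is gauge invariant. Its $\mathfrak b$ component is the difference between $\tau^*A$ and the Levi-Civita connection, and $a=\tau(t^{-1}\mathfrak g+\mathfrak c)$.

**Proposition 6.1**: *There exist $\mu,\delta\in(0,\frac12]$, depending only on Y and L, such that:*

- *$\int_0^t(\mathcal E+\Omega)\le Ct^\mu$ for $t\le1$.*
- *$|t^2T-\mathfrak g|\le Ct^{\mu/6}$ on $X_1$, and $|t^2T-\mathfrak g|\le\frac12$ on $X_{2\delta}$.*
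- *$|q|\le C/t$ on $X_\delta$, and $\int_{X_s}(|\nabla q|^2+t^{-2}|q|^2)\le Cs^{\mu/2}$ for $s\le\delta$.*

***Proof of Proposition 6.1***: There is one part for each bullet.

*Part 1*: Let $f(t)=\int_0^t(\mathcal E+\Omega)$. Since $M\le C$, Propositions 3.2 and 4.1 give

$$f\le c_0tf'+C\int_0^t\mathcal E\le Ct(1+f')+C(tf)^{1/2}.$$

Absorbing the last term gives $f\le Ct(1+f')$. So $\mu(f+t)\le t(f+t)'$ for some $\mu\in(0,\frac12]$ determined by C. Thus $t^{-\mu}(f+t)$ is non-decreasing, and $f(1)\le C$ by Lemma 5.1.

*Part 2*: By Lemmas 5.1 and 2.1,

$$|\nabla_A^ka|\le C_kt^{-1-k}\quad\text{on }X_1.\tag{6.1}$$

So $Z=T-t^{-2}\mathfrak g$ obeys $|Z|\le Ct^{-2}$ and $|\nabla Z|\le Ct^{-3}$ on $X_1$.

Suppose that $t^2|Z|=\eta$ at a point of $Y_t$ with $t\le\frac12$. Then $|Z|\ge\frac12\eta t^{-2}$ on a ball of radius $\eta t/C$ in $X_{2t}$. By (3.1) and Part 1,

$$\eta^6\le C\int_{X_{2t}}|Z|^2\le Ct^\mu.$$

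For $t\in[\frac12,1]$ the bound $\eta\le C$ suffices. Now choose $\delta$ small.

*Part 3*: On $X_{2\delta}$, both $\tau$ and $tT^{1/2}$ are fixed smooth equivariant functions of $ta$, and $ta$ ranges over a compact set of invertible matrices. The chain rule and (6.1) give

$$|\nabla^kq|\le C_kt^{-1-k}\quad(k\ge0),\qquad|\mathfrak b|\le C|\nabla_A(ta)|.$$

By (2.4), $\nabla_t(ta)=t(B+t^{-1}a-a^\#)$. Also $|\mathfrak c|\le t|Z|$, since $T^{1/2}$ is positive. So (3.1) and (3.2) give

$$t^{-1}|q|\le C(|\nabla^\perp a|+|B|+\omega).$$

By Part 1, $\int_{X_s}t^{-2}|q|^2\le Cs^\mu$ for $s\le2\delta$.

It remains to bound $\nabla q$. Let $s\le\delta$. On $[\frac14s,2s]\times Y$, the $L^2$ norm of q is at most $Cs^{1+\mu/2}$, and that of $s^j\nabla^jq$ is at most $C_js^{-1/2}$. Cover $[\frac12s,s]\times Y$ by balls of radius $\frac12r_0s$ with centers in it and with bounded overlap. Apply the rescaled interpolation inequality on each ball, and sum using Hölder's inequality. For a fixed integer $k\ge8/\mu$ this yields

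$$s\,\|\nabla q\|_{L^2([s/2,s]\times Y)}\le C\big(s^{1+\mu/2}\big)^{1-1/k}\big(s^{-1/2}\big)^{1/k}\le Cs^{1+\mu/4}.$$

Divide by s, square, and sum over dyadic intervals. ∎

## 7. Proofs of Theorems A and B

### a) The first bullet of Theorem A

Pass to a subsequence with $K_n(1)$ bounded. By Proposition 5.2, $\Lambda_n\le L$ for some L, and $\Theta_n$ is bounded. The proof has three parts.

*Part 1*: Lemma 5.1 bounds $|a_n|$ on compact subsets of $X_2$. The second bullet of Proposition 5.2 and Lemma 2.1 bound it on compact subsets of $[1,\infty)\times Y$. By Lemma 2.1 again, all covariant derivatives of $a_n$ and $F_{A_n}$ are bounded on compact sets.

Apply Uhlenbeck compactness on $Y_1$, and extend the gauge transformations so that each $A_n$ is in temporal gauge. Integrating $\partial_tA_n=E_n$ then bounds, inductively, all derivatives of $A_n$ on compact sets. So after gauge transformations, a subsequence converges in $C^\infty_{\rm loc}$ to a solution $(A,a)$. This is a).

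The estimates of Proposition 6.1 and the first bullet of Proposition 5.2 pass to the limit, by Fatou's lemma in the case of integrals. Hence $(A,a)$ is a Nahm pole solution. Item d) follows from a) and the uniform bound $|t^2T_n-\mathfrak g|\le Ct^{\mu/6}$.

*Part 2*: This part adjusts the gauge near $t=0$. The orthogonal automorphisms $\tau_n\tau^{-1}$ of ad(P) over $X_\delta$ converge to the identity in $C^\infty_{\rm loc}$. For large n they therefore equal $\exp(\mathrm{ad}\,\xi_n)$ on $[\frac12\delta,\delta]\times Y$, with $\xi_n\to0$ in $C^\infty$.

This slab is a deformation retract of $X_\delta$, and SU(2) → SO(3) is a covering. So $\exp\xi_n$ extends to an automorphism of P over $X_\delta$ that induces $\tau_n\tau^{-1}$. By uniqueness of lifts, these automorphisms converge to the identity in $C^\infty_{\rm loc}$.

On the slab, multiply $\xi_n$ by a cutoff that is 1 near $\frac12\delta$ and 0 near $\delta$, and then extend the automorphism by the identity for $t\ge\delta$. Acting by its inverse preserves a) and arranges that $\tau_n=\tau$ on $X_{\delta/2}$.

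*Part 3*: In this gauge, on $X_{\delta/2}$,

$$\mathrm{ad}(A_n-A)=\tau(\mathfrak b_n-\mathfrak b)\tau^{-1},\qquad a_n-a=\tau(\mathfrak c_n-\mathfrak c).$$

Since $|\nabla_A\tau|=|\mathfrak b|\le C/t$, the integrands in b) and c) are at most

$$C\big(|\nabla q_n|^2+|\nabla q|^2+t^{-2}|q_n|^2+t^{-2}|q|^2\big).$$

By Proposition 6.1, their integrals over $X_s$ are at most $Cs^{\mu/2}$ for $s\le\frac12\delta$, uniformly in n. Their integrals over $[s,1]\times Y$ tend to zero by a). Letting $n\to\infty$ and then $s\to0$ proves b) and c). ∎

### b) The second bullet of Theorem A

Write $K_n=K_n(1)$, $\hat a_n=a_n/K_n$ and $\mathcal T_n=\langle\hat a_n\otimes\hat a_n\rangle$. The definition of $\Lambda$ gives $K_n\le c_0\Lambda_n$, and Proposition 5.2 gives $\Lambda_n\le c_0K_n$ for large n. Therefore $t_{\Lambda_n}\to0$ and $\Theta_n/K_n^2\to0$.

Let $I\subset(0,\infty)$ be any compact interval. Proposition 5.2 gives the first two of the following facts. Lemma 2.1, applied on a slightly larger interval, then gives the last two.

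- $\|\hat a_n\|_{L^2(Y_t)}\to1$ uniformly for $t\in I$.
- $\nabla_t\hat a_n$ and $d_{A_n}\hat a_n$ tend to zero in $L^2(I\times Y)$.
- $\hat a_n$ is bounded in $L^\infty(I\times Y)$, and $\nabla_{A_n}\hat a_n$ is bounded in $L^2(I\times Y)$.
- $\hat a_n^\#=K_n^{-2}a_n^\#$ has norm $O(K_n^{-1})$ in $L^2(I\times Y)$.

So $\mathcal T_n$ is bounded in $L^\infty\cap L^2_1(I\times Y)$. A diagonal subsequence converges on every such slab, weakly in $L^2_1$ and strongly in $L^2$, to a locally bounded tensor $\mathcal T$. The second fact shows that $\mathcal T$ is independent of t. The first shows that $\int_Y\mathrm{tr}\,\mathcal T=1$, so $\mathcal T\ne0$.

It remains to check (1.2). Dropping the index n, and writing $\nabla_p$ for components of $\nabla_A$, we have

$$\begin{aligned}
(\mathrm{tr}\,\mathcal T)^2-\mathrm{tr}(\mathcal T^2)&=2|\hat a^\#|^2,\\
(\mathrm{div}\,\mathcal T-\tfrac12d\,\mathrm{tr}\,\mathcal T)_i&=\langle\hat a_k,(d_A\hat a)_{ki}\rangle,\\
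(\mathcal T\,\mathrm{curl}\,\mathcal T)_{ij}&=\mathcal T_{im}\langle(*d_A\hat a)_m,\hat a_j\rangle-\langle\hat a^\#_p,[\hat a_i,\nabla_p\hat a_j]\rangle.
\end{aligned}$$

The first line is (2.2), and the second uses $d_A*a=0$. The third uses the identity $\langle[x,y],[z,w]\rangle=\langle x,z\rangle\langle y,w\rangle-\langle x,w\rangle\langle y,z\rangle$.

By the four facts above, each right side tends to zero in $L^1(I\times Y)$. Each left side converges, as a distribution, to the same expression in the limit tensor. For the third line this holds because $\mathcal T_n$ converges strongly in $L^2$ while its curl converges weakly. Hence the limit is weakly square-harmonic. ∎

### c) Theorem B

If the Ricci curvature is positive, the second formula in (2.8) gives $K^2\le c_0\,\mathfrak{cs}'$. The first bullet of Proposition 5.2 then gives $\int_1^2K^2\le c_0\Theta$, and the second bullet gives $K(1)^2\le c_0\Theta$. By the third bullet,

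$$\Lambda^2\le c_0\Theta=c_0\big(\mathfrak{cs}_\infty^++\Lambda^{27/14}\big).$$

So $\Lambda$, and with it $K(1)$, is bounded in terms of $\mathfrak{cs}_\infty^+$ alone. The first bullet of Theorem A now applies. ∎
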